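\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fa}{\mathbf{a}}
\newcommand{\fb}{\mathbf{b}}
\newcommand{\fr}{\mathbf{r}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\fw}{\mathbf{w}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\fy}{\mathbf{y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\title{{\bf Identifiability of independent component analysis\\ with infinitely many sources}}
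\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent component analysis (ICA) writes a random vector as a linear mixture of independent sources. The mixing is known to be identifiable when the sources are non-Gaussian and finite in number. We remove the finiteness assumption and give a necessary and sufficient condition for identifiability. For every mixing matrix with infinitely many columns, the answer is decided by the tails of the data. Under a tail bound $\exp(-t\,q(t))$, with $q$ slowly increasing, the matrix is identifiable if and only if $\int^\infty dt/(q(t)\,t\log t)$ converges. The threshold is therefore at $\exp(-t\log\log t)$: sub-Gaussian and Poisson tails suffice, and exponential tails do not. Without any tail bound, the Zariski closure of the columns remains identifiable. We also show that the columns of a finite model are located by every consistent fit, however many sources the fit uses.
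\end{abstract}

\section{Introduction}

Independent component analysis (ICA) explains an observed random vector $\fx\in\RR^I$ by independent latent causes. The model is
\begin{equation}\label{eq:ica}
\fx=A\fs=\sum_{j=1}^J \fa_j s_j ,
\end{equation}
where the sources $s_j$ are independent real random variables and the $\fa_j$ are the columns of an unknown mixing matrix $A$. In signal separation~\cite{Com} and causal discovery~\cite{Shi}, the columns are the objects to be interpreted. So one needs to know when the distribution of $\fx$ determines them.

Throughout, the columns of a mixing matrix are unit vectors, no two of them collinear, and are considered up to sign and order. Constants count as Gaussian. We call a column \emph{non-Gaussian} if its source is. The foundation of the theory is the following result; see~\cite{For} for a recent account.

\begin{theorem}[{\cite[Theorem 10.3.1]{KLR}, \cite[Theorem 3]{EK}}]\label{thm:KLR}
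Two ICA models with finitely many sources and the same distribution have the same non-Gaussian columns.
\end{theorem}

Wang and Seigal determined when one Gaussian column can be recovered as well.

\begin{theorem}[{\cite{WS}}]\label{thm:WS}
Let $J<\infty$. The following are equivalent.
\begin{enumerate}
\item For all non-constant sources with at most one Gaussian, the distribution of $A\fs$ determines $A$ among models with at most $J$ sources and the same number of Gaussian sources.
\item If $\fb\in\RR^I$ and $\fb^{\otimes2}$ is in the span of the $\fa_j^{\otimes2}$, then $\fb$ is collinear to a column of $A$.
\end{enumerate}
\end{theorem}

These theorems require the true model, and every competing model, to have finitely many sources. There is often no reason to assume this. A causal model may have any number of hidden confounders, and a few observations of a time series with infinite memory already form a mixture of infinitely many innovations. The classical proofs cannot reach such models, because they eliminate the sources one at a time by finite differences.

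\medskip

The goal of this paper is to decide identifiability for all $J\le\infty$. From now on, the sum~\eqref{eq:ica} may be an almost surely convergent series.

Two special cases have been understood to some extent. If all sources in both models are infinitely divisible, then the non-Gaussian columns can be read off from the L\'evy measure. The other case is the Darmois--Skitovich theorem, which compares a model in $\RR^2$ with the model whose columns are the two coordinate vectors. It was extended to series, under boundedness conditions on the slopes of the columns, by Mamay~\cite{Mam}, Ramachandran~\cite{Ram} and Ibragimov~\cite{Ibr}; see also~\cite{Fel}. We know of no general result that compares two infinite models, or an infinite model with an overcomplete finite one.

\begin{definition}\label{def:id}
Let $q$ be a positive non-decreasing function. A random vector has \emph{$q$-tails} if $\PP(|\fx|>t)=O(e^{-t\,q(t)})$ as $t\to\infty$. A mixing matrix $A$ is \emph{$q$-identifiable} if the following holds. Whenever $A\fs$ and $B\fr$ are ICA models with non-Gaussian sources and a common distribution that has $q$-tails, $B$ has the same columns as $A$. The number of columns of $B$ is unrestricted.
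\end{definition}

Our first and main result is the following characterization.

\begin{theorem}\label{thm:main}
Suppose that $\log q(t)=o(\log\log t)$. A mixing matrix with $J\le\infty$ columns is $q$-identifiable if and only if $J<\infty$ or
\begin{equation}\label{eq:int}
\int^\infty\frac{dt}{q(t)\,t\log t}<\infty .
\end{equation}
\end{theorem}

The growth assumption on $q$ is used only for necessity. Sufficiency also holds in the presence of Gaussian sources, in the form of Theorem~\ref{thm:KLR}. It may be surprising that the geometry of an infinite matrix plays no role: under~\eqref{eq:int} even a dense set of columns is identifiable, and otherwise even a single convergent sequence of columns is not.

\begin{example}
Let $q(t)=(\log\log t)^\alpha$ for large $t$. Then~\eqref{eq:int} holds if and only if $\alpha>1$. Hence every ICA model is identifiable when the data are bounded, or sub-Gaussian, or have Poisson tails $e^{-ct\log t}$.
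\end{example}

\begin{example}
Let $\fa_j=(\cos\frac1j,\sin\frac1j)$ for $j\geq1$. Our proof gives non-Gaussian sources $s_j,r_j$, and a difference $r_0$ of two independent Poisson variables, such that
\[
\sum_{j\ge1}\fa_js_j\quad\text{and}\quad(1,0)\,r_0+\sum_{j\ge1}\fa_jr_j
\]
have the same distribution. The common distribution has tails $O(e^{-t\log\log t})$, so all its exponential moments are finite. Nevertheless it does not reveal whether the source $r_0$ exists.
\end{example}

Our second result describes what survives when nothing is assumed about tails or moments. By a form we mean a real homogeneous polynomial.

\begin{theorem}\label{thm:zariski}
If two ICA models have the same distribution, then the same forms vanish on their non-Gaussian columns. That is, the real Zariski closure of the set of non-Gaussian columns is identifiable. In particular, Theorem~\ref{thm:KLR} holds as soon as one of the two models is finite.
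\end{theorem}

The two results complete Theorem~\ref{thm:WS}.

\begin{corollary}\label{cor:WS}
Allow $J\le\infty$, and remove the bound on the number of competing sources from condition~1 of Theorem~\ref{thm:WS}. Then that condition holds if and only if $J<\infty$ and condition~2 holds.
\end{corollary}

Our third result concerns estimation when the number of sources is unknown. For a set $U$ of lines in $\RR^I$, let $\fx(U)$ be the sum of the terms in~\eqref{eq:ica} whose columns span lines in $U$. Let $\Delta(\fy)$ be the L\'evy--Prokhorov distance from the law of $\fy$ to the set of Gaussian laws.

\begin{theorem}\label{thm:stable}
Let $\fx=A\fs$ be a finite ICA model. Let $\fx_n$ be finite ICA models, with no bound on their numbers of sources, that converge to $\fx$ in distribution. Let $U$ be an open set of lines.
\begin{enumerate}
\item If the closure of $U$ contains no non-Gaussian column of $A$, then $\Delta(\fx_n(U))\to0$.
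\item If $U$ contains a non-Gaussian column of $A$, then $\liminf\Delta(\fx_n(U))>0$.
\end{enumerate}
\end{theorem}

Thus a consistent fit places non-Gaussian signal near every true non-Gaussian column, and asymptotically nowhere else.

The idea behind Theorem~\ref{thm:main} is that two models agree when their log-characteristic functions differ, source by source, by suitable limits of polynomials. The tails of the data control the weighted norm in which these limits are taken. Under~\eqref{eq:int}, the limits grow too slowly to account for a non-Gaussian source. Otherwise they include the log-characteristic function of a symmetrized Poisson variable. This dichotomy is a probabilistic counterpart of Bernstein's weighted approximation problem and Levinson's $\log\log$ theorem, for which see~\cite{Koo}. Our proof of Theorem~\ref{thm:zariski} builds on the idea, due to Linnik and Zinger, of studying weighted sums of log-characteristic functions; see~\cite{KLR,LO}.

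Section~\ref{sec:one} reduces the comparison of two models to functions of one variable. Section~\ref{sec:char} proves Theorem~\ref{thm:main} for infinite matrices. Section~\ref{sec:zariski} proves Theorem~\ref{thm:zariski}, which supplies the finite case. Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}.

\section{From identifiability to functions of one variable}\label{sec:one}

We use two classical characterizations of the Gaussian distribution. The moment generating function of a random variable $s$ is $M(z)=\EE e^{zs}$.

\begin{theorem}[Cram\'er, see~\cite{LO}]\label{thm:cramer}
If a sum of two independent random vectors is Gaussian, then both are Gaussian.
\end{theorem}

\begin{theorem}[Ostrovskii, see~\cite{LO,EF}]\label{thm:ostrovskii}
Suppose that the moment generating function $M$ of $s$ is entire, has no zeros, and satisfies $\log^+\log^+|M(z)|=o(|z|)$ as $z\to\infty$. Then $s$ is Gaussian.
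\end{theorem}

To \emph{symmetrize} a model is to subtract an independent copy of it. This preserves equality of distributions. By Theorem~\ref{thm:cramer}, it does not change which columns are non-Gaussian. Put
\[
\ell(s)=\EE\min(1,s^2).
\]
The sources of a symmetrized model satisfy $\sum_j\ell(s_j)<\infty$, by the three-series theorem in each coordinate. For Theorem~\ref{thm:stable} we need a slightly larger class of models.

\begin{definition}
An \emph{extended model} is a sum $\sum_j\fa_js_j+\fy$ of independent terms. Here the $\fa_j$ are unit vectors, possibly collinear, the $s_j$ are symmetric with $\sum_j\ell(s_j)<\infty$, and $\fy$ is symmetric and infinitely divisible with L\'evy measure $\nu$. The model is \emph{Gaussian on} a set $U$ of lines if $s_j$ is Gaussian whenever $\fa_j\in U$, and $\nu$ gives no mass to the union of the lines in $U$.
\end{definition}

Let $\phi_j$ be the characteristic function of $s_j$. Since $0\le1-\phi_j(t)\le2\ell(ts_j)$, the functions $\psi_j=\log\phi_j$ are defined on a common interval around $0$, where $\sum_j|\psi_j|$ converges uniformly. For a bounded even Borel function $f$ on the unit sphere, set
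\[
\Psi_f(t)=\sum_jf(\fa_j)\,\psi_j(t)+\int f(\fu/|\fu|)\,\bigl(\cos(t|\fu|)-1\bigr)\,d\nu(\fu).
\]
Tildes denote the corresponding objects for a second model.

\begin{lemma}\label{lem:radial}
Suppose two extended models have the same distribution, and let $f$ be a form of even degree $d\ge4$. Then $\Psi_f-\tilde\Psi_f$ agrees near $0$ with a polynomial of degree less than $d$.
\end{lemma}

\begin{proof}
On a small ball $|\fw|<\rho$, the logarithm of the common characteristic function is
\begin{equation}\label{eq:logcf}
\sum_j\psi_j(\fa_j\cdot\fw)+\int\bigl(\cos(\fu\cdot\fw)-1\bigr)\,d\nu(\fu)+(\text{a quadratic form in }\fw),
\end{equation}
and likewise for the second model.

Let $\eta$ be an even smooth function with compact support in $(-\rho,\rho)$. There is a smooth radial function $\chi$, compactly supported in the ball, whose integral over each hyperplane $\fa\cdot\fw=t$ with $|\fa|=1$ is $\eta(t)$. Indeed, write $\eta(t)=g(t^2)$ with $g$ smooth. If $I=2l+1$, take $\chi(\fw)=(-1/\pi)^lg^{(l)}(|\fw|^2)$. If $I$ is even, take the function for $I+1$ and integrate out one variable.

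Derivatives tangent to a hyperplane integrate to zero over it. So, for continuous $\psi$ and $|\fa|=1$,
\[
\int\psi(\fa\cdot\fw)\,\bigl(f(\partial)\chi\bigr)(\fw)\,d\fw=f(\fa)\int\psi(t)\,\eta^{(d)}(t)\,dt .
\]
Integrate~\eqref{eq:logcf} against $f(\partial)\chi$. The quadratic form contributes nothing, and we obtain $\int(\Psi_f-\tilde\Psi_f)\,\eta^{(d)}=0$. The same holds for odd $\eta$, by parity. Hence the $d$-th distributional derivative of $\Psi_f-\tilde\Psi_f$ vanishes on $(-\rho,\rho)$.
\end{proof}

\section{Characterization of identifiability}\label{sec:char}

Put $T_n=\exp(2^n)$ and $q_n=q(T_n)$. The integral of $1/(t\log t)$ over $[T_n,T_{n+1}]$ is $\log2$. Hence~\eqref{eq:int} is equivalent to $\sum_n1/q_n<\infty$. In this section we write complex numbers as $z=\xi+it$, and $C$ denotes a constant that may change from line to line.

\subsection{Sufficiency}

\begin{proposition}\label{prop:suff}
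Suppose that~\eqref{eq:int} holds and that $\fx$ has $q$-tails. Then any two ICA models with the distribution of $\fx$ have the same non-Gaussian columns.
\end{proposition}

\begin{proof}
Symmetrize both models. List the columns of both as $\fa_0,\fa_1,\dots$, no two collinear, with sources $s_j$ in the first model and $r_j$ in the second. A missing source is set to zero. The labeling is arbitrary, so it suffices to show that if $r_0$ is Gaussian then so is $s_0$. Let $M_j$ and $\tilde M_j$ be the moment generating functions of $s_j$ and $r_j$, and put
\[
\Lambda(y)=\sum_j\log\bigl(M_j(y)\tilde M_j(y)\bigr),\qquad y>0.
\]

\emph{Growth.} By Jensen's inequality, the moment generating function of a sum of independent symmetric variables is at least the product of those of any finitely many terms. Each $\fa_j$ has a coordinate of absolute value at least $I^{-1/2}$. Summing over coordinates gives $\Lambda(y)\le4I\log\EE e^{\sqrt I\,y|\fx|}$. The tail bound gives $\EE e^{y|\fx|}\le e^{yT_n}+C$ for $y\le q_n/2$. So the numbers $y_n=\min(q_n,n^2)/(2\sqrt I)$ satisfy
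\begin{equation}\label{eq:growth}
\Lambda(y_n)\le Cn^2T_n,\qquad\sum_n1/y_n<\infty .
\end{equation}
In particular $y_n\to\infty$, and all $M_j,\tilde M_j$ are entire. Since $|M_j(z)-1|\le M_j(|z|)-1$, the series $\sum_j|M_j-1|$ converges locally uniformly on $\CC$, and so does $\sum_j|\tilde M_j-1|$.

\emph{Zeros.} Apply Lemma~\ref{lem:radial} to $f(\fu)=(\fa_k\cdot\fu)^{2m}$, with $m\ge2$. It shows that the meromorphic function
\[
\sum_j(\fa_k\cdot\fa_j)^{2m}\bigl(M_j'/M_j-\tilde M_j'/\tilde M_j\bigr)
\]
is a polynomial. Its residue at any point is a finite sum, and is zero. Letting $m\to\infty$ in that sum shows that $M_k$ and $\tilde M_k$ have the same zeros, with multiplicity. So for every $j$ we can write $M_j/\tilde M_j=e^{h_j}$, with $h_j$ entire and $h_j(0)=0$.

\emph{The imaginary axis.} Fix $y>0$, and map the strip $|\xi|<y$ onto the unit disc by $\zeta=\tan(\pi z/4y)$. The function $\log|M_j|$ is subharmonic, vanishes at $0$, and is at most $\log M_j(y)$ on the strip. Hence the mean of its absolute value on any circle $|\zeta|=r$ is at most $2\log M_j(y)$. The same holds for $\tilde M_j$. The Schwarz integral formula for $h_j$ now gives
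\[
\sum_j|h_j(z)|\le2\Lambda(y)\,\frac{1+|\zeta|}{1-|\zeta|},
\]
and the series converges locally uniformly. At $z=it$ the last fraction equals $e^{\pi|t|/2y}$. Use $y=y_n$ when $4^n\le|t|<4^{n+1}$, and $y=y_1$ when $|t|<4$. By~\eqref{eq:growth}, we get $\sum_j|h_j(it)|\le e^{\Omega(t)}$, where $\Omega$ is a constant for $|t|<4$ and equals $C(2^n+4^n/y_n)$ on the $n$-th range. Therefore
\begin{equation}\label{eq:logint}
\int\frac{\Omega(t)}{1+t^2}\,dt\le C+C\sum_n\bigl(2^{-n}+1/y_n\bigr)<\infty .
\end{equation}

\emph{The real axis.} By Lemma~\ref{lem:radial}, the entire function $H_m=\sum_j(\fa_0\cdot\fa_j)^{2m}h_j$ is a polynomial for $m\geq 2$. It satisfies $|H_m(it)|\le e^{\Omega(t)}$. The logarithm of the modulus of a polynomial is bounded in the right half-plane by its Poisson integral. So, for $\xi>0$,
\[
\log|H_m(\xi)|\le\frac\xi\pi\int\frac{\Omega(t)}{\xi^2+t^2}\,dt .
\]
The right side does not depend on $m$, and is $o(\xi)$ by~\eqref{eq:logint}. Since $H_m\to h_0$ pointwise, we obtain $|h_0(\xi)|\le e^{o(\xi)}$.

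If $r_0$ is Gaussian, then $M_0(z)=\exp(h_0(z)+cz^2)$ has no zeros. Moreover $\log|M_0(z)|\le\log M_0(|z|)\le e^{o(|z|)}$. Hence $s_0$ is Gaussian, by Theorem~\ref{thm:ostrovskii}.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{prop:nec}
Suppose that $\log q(t)=o(\log\log t)$ and that~\eqref{eq:int} fails. Then no mixing matrix with infinitely many columns is $q$-identifiable.
\end{proposition}

We will split the cumulant generating function of a symmetrized Poisson source into small polynomials, and hide these in other sources. The work is to show that the modified sources are still probability distributions.

For $n\geq1$, redefine
\[
y_n=576\sqrt I\,(q_{3n+3}+n).
\]
This sequence is increasing, and $y_n\le2^n$ for large $n$. We have $\sum1/y_n=\infty$, by Cauchy's condensation test and the divergence of $\sum1/q_n$. Let $\tau_1\le\tau_2\le\cdots$ list each number $2^n$ exactly $\lfloor2^n/y_n\rfloor$ times. Then $\sum1/\tau_k=\infty$ and $\sum1/\tau_k^2<\infty$. Define
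\[
\Gamma(z)=\prod_k\Bigl(1-\frac{z^2}{\tau_k^2}\Bigr),\qquad W(t)=\Gamma(it),\qquad\|h\|=\sup_{z=\xi+it}\frac{|h(z)|}{e^{\xi^2}W(t)^{1/2}} .
\]
We have $\log|\Gamma(z)|\le\sum_n2^n\log(1+|z|^2/4^n)\le C|z|$. The function $W\geq 1$ grows faster than any polynomial, so polynomials have finite norm. Call a polynomial \emph{admissible} if it is real, even, and vanishes at $0$.

\begin{lemma}\label{lem:approx}
The function $\cosh z-1$ is a limit of admissible polynomials in the norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
For $K\ge1$, let $L$ be maximal with $\sum_{K<k\le L}1/\tau_k\le1$, and put $p_K(z)=\prod_{K<k\le L}(1+z/\tau_k)$. As $K\to\infty$ this sum tends to $1$, so $p_K\to e^z$ locally uniformly. From $|1+z/\tau|^2\le(1+|\xi|/\tau)^2(1+t^2/\tau^2)$ we get
\[
\frac{|p_K(z)|}{e^{\xi^2}W(t)^{1/2}}\le\frac{e^{|\xi|-\xi^2}}{(1+t^2/\tau_1^2)^{1/2}} .
\]
The right side tends to $0$ as $z\to\infty$, and the same bound holds for $e^z$. Hence $\|p_K-e^z\|\to0$. Now take $\frac12(p_K(z)+p_K(-z))-1$.
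\end{proof}

For $0<\delta\le1$ and admissible $h$ with $\|h\|\le\delta$, define
\[
g=h-\delta(\Gamma-1),\qquad\Phi=e^g .
\]
The role of $\Gamma$ is to dominate $h$ in vertical strips.

\begin{lemma}\label{lem:Phi}
Put $Y_n=y_n/72$. There are constants $C_0,n_0$, independent of $\delta$ and $h$, such that for $n\ge n_0$ and $V_n=\exp(C_04^n)$,
\[
\re g(z)\le\delta V_n\quad\text{if }|\xi|\le Y_n,\qquad\qquad|g(z)|\le\delta V_n\quad\text{if }|z|\le Y_n+1 .
\]
\end{lemma}

\begin{proof}
Take $n$ large, so that $y_n\le2^n$. The second bound follows from $|\Gamma(z)|\le e^{C|z|}$ and the definition of $\|h\|$.

For the first, let $|\xi|\le Y_n$, and suppose that $|t|\ge4^n$. Then $|\xi|\le|t|/2$, so $|z^2-\tau^2|\ge\frac34(t^2+\tau^2)$ and
\[
\Bigl|\frac{\Gamma'(z)}{\Gamma(z)}\Bigr|\le3\sum_k\frac{|t|}{t^2+\tau_k^2}\le3\sum_{m\ge1}\frac1{y_m}\min\Bigl(\frac{2^m}{|t|},\frac{|t|}{2^m}\Bigr)\le3\Bigl(\frac2{2^n}+\frac4{y_n}\Bigr)\le\frac{18}{y_n}.
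\]
Here we split the sum at $m=n$. Thus $\log\Gamma$ changes by at most $1/4$ between $it$ and $z$, and $\re\Gamma(z)\ge W(t)/2$. If instead $|t|\le4^n$, both $|\Gamma(z)|$ and $W(t)$ are at most $\exp(C4^n)$. So, for all $t$,
\[
\re\Gamma(z)\ge\tfrac12W(t)-\exp(C4^n).
\]
On the other hand, $|h(z)|\le\delta e^{\xi^2}W(t)^{1/2}\le\frac\delta2(W(t)+e^{2\xi^2})$. The terms in $W(t)$ cancel in $\re g$.
\end{proof}

The next lemma says that any small polynomial can be hidden in a small source.

\begin{lemma}\label{lem:hide}
For every $0<\eps<1$ there are a number $0<\delta(\eps)\le\eps$ and an entire function $M_\eps$ with the following property. If $h$ is admissible and $\|h\|\le\delta(\eps)$, then $M=M_\eps e^h$ is the moment generating function of a symmetric non-Gaussian variable. Moreover, for all $n$ beyond a bound that does not depend on $\eps$ or $h$,
\begin{equation}\label{eq:size}
\log M(\xi)\le\eps(\xi^2+V_n)+\log\bigl(1+\eps\exp(V_n^5)\bigr)\qquad\text{for }|\xi|\le Y_n/8 .
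\end{equation}
\end{lemma}

\begin{proof}
We multiply $\Phi$ by the moment generating function of a scale mixture of Gaussians.

\emph{The mixture.} Fix a large $k_0\geq6$. For $k\ge k_0$, let $X_k=Y_n$, where $n\geq n_0$ is the largest index with $V_n\le2^{k/4}$. The sequence $X_k\ge1$ is non-decreasing and unbounded. Put
\[
\pi_k=\exp\bigl(-2^kX_{k-1}^2/32\bigr),\qquad G(z)=\sum_{k>k_0}\pi_ke^{2^kz^2/2},
\]
so that $G(0)<1$. Given large $n$, let $k$ be least with $2^{k/4}\ge V_n$. For $|\xi|\le Y_n/8$, the term of $G(\xi)$ with index $l>k$ is at most $e^{-2^l/50}$. The remaining terms sum to at most $e^{2^k\xi^2/2}$, and $2^k\le2V_n^4$. Hence $G$ is entire, and $\log G(\xi)\le V_n^5$ for $|\xi|\le Y_n/8$. Define
\[
G_\eps(z)=\bigl(1-\eps G(0)\bigr)e^{\eps z^2/2}+\eps G(z),\qquad M_\eps=G_\eps\,e^{-\delta(\Gamma-1)},
\]
with $\delta\le\eps$ to be chosen. Then $M=G_\eps\Phi$, and~\eqref{eq:size} follows from Lemma~\ref{lem:Phi}.

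Let $p$ be the inverse Fourier transform of $M(it)$. It is real and even. We show that $p\ge0$ when $\delta$ is small. Now $p$ is a convex combination of the functions
\[
p_S(u)=\frac1{2\pi}\int e^{Sz^2/2-uz}\,\Phi(z)\,dt,\qquad z=\xi+it,
\]
where $S=\eps$ or $S=2^k$, and the weight of $S=2^k$ is $\eps\pi_k$. The integral does not depend on $\xi$, because $\Phi$ is bounded on vertical strips.

\emph{Two estimates.} By Lemma~\ref{lem:Phi},
\begin{equation}\label{eq:upper}
|p_S(u)|\le S^{-1/2}\exp\bigl(S\xi^2/2-u\xi+2^{k/4}\bigr)\qquad\text{whenever }|\xi|\le X_k .
\end{equation}
Next let $S=2^k$, $V=2^{k/4}$ and $|u|\le SX_k$. Taking $\xi=u/S$ gives
\[
p_S(u)=(2\pi S)^{-1/2}e^{-u^2/2S}\;\EE\re\Phi(\xi+i\Theta),\qquad\Theta\sim N(0,1/S).
\]
Lemma~\ref{lem:Phi} and Cauchy's estimate give $|g'|\le2V$ on $|z|\le X_k+\frac12$. So if $|\Theta|\le1/(8V)$, then $\re\Phi(\xi+i\Theta)\ge\frac12\Phi(\xi)\ge\frac12e^{-V}$. The complementary event has probability at most $2e^{-V^2/128}$, and on it $|\Phi|\le e^V$. Therefore, for large $k$,
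\begin{equation}\label{eq:lower}
p_{2^k}(u)\ge\tfrac1{11}\,2^{-k/2}\exp\bigl(-u^2/2^{k+1}-2^{k/4}\bigr)\qquad\text{whenever }|u|\le2^kX_k .
\end{equation}

\emph{Positivity for large $u$.} Let $k$ be least with $2^kX_k\ge u$, and put $D=u^2/2^k$. Then $D\ge2^kX_{k-1}^2/4\ge2^k/4$, and so $\pi_k\ge e^{-D/8}$. The terms with $S>2^k$ are non-negative, by~\eqref{eq:lower}. For the terms with $S\le2^{k-1}$, apply~\eqref{eq:upper} with $\xi=u/2^k$. This gives
\[
p(u)\ge\tfrac\eps{11}\,2^{-k/2}\exp\bigl(-\tfrac58D-2^{k/4}\bigr)-\eps^{-1/2}\exp\bigl(-\tfrac34D+2^{k/4}\bigr).
\]
Hence $p(u)>0$ for $|u|\ge u_0$, where $u_0$ depends on $\eps$ but not on $\delta$ or $h$.

\emph{Positivity for bounded $u$.} We have $|g(it)|\le2\delta W(t)$, and $|\Phi(it)|$ is bounded independently of $\delta$ and $h$. Also $0<G_\eps(it)\le e^{-\eps t^2/2}$. By dominated convergence, as $\delta\to0$, the function $p$ tends to the density of the Gaussian mixture $G_\eps$, uniformly in $u$ and $h$. That density is positive and continuous. So we can choose $\delta=\delta(\eps)$ with $p>0$ on $[-u_0,u_0]$.

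Since $p\ge0$ and $M(0)=1$, the function $p$ is a probability density with characteristic function $M(it)$. This extends to an entire function, so the moment generating function of $p$ is $M$. Finally, $\log M(it)\le h(it)-\delta(W(t)-1)$ tends to $-\infty$ faster than any polynomial, so $p$ is not Gaussian.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
By compactness, a subsequence of the columns converges to a unit vector $\fb$. If a column is collinear to $\fb$, set it aside. Call the remaining columns $\fa_1,\fa_2,\dots$. We construct two models with the same distribution, one with columns $\fa_j$, and the other with columns $\fa_j$ and $\fb$. One of these two matrices is the given one.

By Lemma~\ref{lem:approx}, for small $\lambda>0$ there are admissible polynomials $h_1,h_2,\dots$ with
\[
\lambda(\cosh z-1)=\sum_{n}h_n(z),\qquad\|h_n\|\le\delta(2^{-n}).
\]
We distribute the $h_n$ among the columns, one $n$ at a time. Let $d\geq \deg h_n$ be positive and even. Consider the span of the tensors $\fa_j^{\otimes d}$, over the indices $j\ge K$ in our subsequence. For large $K$ this is a fixed space, and it contains $\fb^{\otimes d}$. Choose a basis $\{\fa_j^{\otimes d}:j\in F_n\}$ of it, using only indices that have not been used before. For a later index $j_n$ in the subsequence,
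\[
\fb^{\otimes d}=\fa_{j_n}^{\otimes d}+\sum_{j\in F_n}c_j\,\fa_j^{\otimes d},
\]
where the $c_j$ tend to $0$ as $j_n\to\infty$. Choose $j_n$ so large that $\|c_jh_n\|\le\delta(2^{-j})$ for all $j\in F_n$. All the vectors have unit length, so taking traces gives the same identity for each smaller even order. Hence
\[
h_n(\fb\cdot\fw)=h_n(\fa_{j_n}\cdot\fw)+\sum_{j\in F_n}c_jh_n(\fa_j\cdot\fw).
\]

Define $(\eps_j,g_j)$ to be $(2^{-n},h_n)$ if $j=j_n$, to be $(2^{-j},c_jh_n)$ if $j\in F_n$, and to be $(2^{-j},0)$ otherwise. Then $\|g_j\|\le\delta(\eps_j)$, each value $2^{-i}$ occurs at most twice among the $\eps_j$, and
\begin{equation}\label{eq:hidden}
\sum_jg_j(\fa_j\cdot\fw)=\lambda\bigl(\cosh(\fb\cdot\fw)-1\bigr),\qquad\fw\in\CC^I,
\end{equation}
with absolute convergence.

By Lemma~\ref{lem:hide}, there are independent non-Gaussian sources $s_j$ and $r_j$ with moment generating functions $M_{\eps_j}e^{g_j}$ and $M_{\eps_j}$. Let $r_0$ be an independent difference of two Poisson variables of mean $\lambda/2$. Its cumulant generating function is $\lambda(\cosh z-1)$. By~\eqref{eq:size}, the variances of the $s_j$ and $r_j$ are summable. So the series
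\[
\fx=\sum_{j\ge1}\fa_js_j\qquad\text{and}\qquad\fb\,r_0+\sum_{j\ge1}\fa_jr_j
\]
converge almost surely. By~\eqref{eq:hidden}, they have the same characteristic function.

It remains to bound the tails. Sum~\eqref{eq:size} over $j$, using $\sum_i\log(1+2^{-i}e^L)\le C(1+L)^2$ for $L\geq0$. For large $n$, this gives $\log\EE e^{\fw\cdot\fx}\le V_n^{11}$ when $|\fw|\le Y_n/8=\sqrt I(q_{3n+3}+n)$. Let $T_{3n}\le t\le T_{3n+3}$. Then $V_n^{11}\le\exp(8^n)\le t$ and $q(t)\le q_{3n+3}$. Markov's inequality in each coordinate yields
\[
\PP(|\fx|>t)\le2I\exp\bigl(V_n^{11}-t(q_{3n+3}+n)\bigr)\le2I\,e^{-t\,q(t)}.\qedhere
\]
\end{proof}

Propositions~\ref{prop:suff} and~\ref{prop:nec} prove Theorem~\ref{thm:main} for $J=\infty$.

\section{Identifiability without tail bounds}\label{sec:zariski}

We prove Theorem~\ref{thm:zariski} in the following stronger form.

\begin{proposition}\label{prop:zariski}
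Suppose two extended models have the same distribution, and let $P$ be a form. If the second model is Gaussian on $\{P\ne0\}$, then so is the first.
\end{proposition}

No moments are assumed, so the first task is to produce them. We write $\kappa_d$ for the $d$-th cumulant. In integrals against $\nu$, functions on the sphere are evaluated at $\fu/|\fu|$.

\begin{lemma}\label{lem:moments}
Let $0\le f\le1$, and suppose that $\Psi_f$ is a polynomial near $0$. Then, for every even $d\ge2$, with sums over the $j$ such that $f(\fa_j)>0$,
\[
\sum_jf(\fa_j)\,\EE s_j^d+\int f\,|\fu|^d\,d\nu<\infty,\qquad\sum_jf(\fa_j)\,\kappa_d(s_j)+\int f\,|\fu|^d\,d\nu=(-1)^{d/2}\Psi_f^{(d)}(0).
\]
\end{lemma}

\begin{proof}
For $0<h\le2/d$, define
\[
L_h\psi=(-1)^{d/2}h^{-d}\sum_{i=0}^d(-1)^i\binom di\psi\bigl((\tfrac d2-i)h\bigr),\qquad\sigma(u)=\frac{2|\sin(hu/2)|}h .
\]
Then $L_h$ sends the function $t\mapsto e^{itu}$ to $\sigma(u)^d$. The function $\sigma$ is subadditive, is at most $|u|$, and tends to $|u|$ as $h\to0$.

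Fix an even real Schwartz function $k$ whose Fourier transform is $1$ on $[-1,1]$. Let $s$ be symmetric with characteristic function $\phi$, and put
\[
v(u)=\EE\bigl[\tfrac12k(u-s)+\tfrac12k(u+s)-k(u)\bigr].
\]
The Fourier transform of $v$ equals $\phi-1$ on $[-1,1]$. Use Taylor's theorem when $|s|\le1$, and the subadditivity of $\sigma$ when $|s|>1$. This gives
\[
\|v\|_1\le C\ell(s),\qquad\int\sigma^d|v|\le C\bigl(\ell(s)+\EE\sigma(s)^d\bigr),
\]
with $C$ independent of $s$ and $h$. By subadditivity again, the convolution powers of $|v|$ satisfy
\[
|L_h(\phi-1)^m|\le\int\sigma^d\,|v|^{*m}\le m^d\,\|v\|_1^{m-1}\int\sigma^d|v| .
\]
Now expand $\log\phi$ in powers of $\phi-1$. The linear term contributes $\EE\sigma(s)^d$. So, when $\ell(s)$ is below a threshold that depends only on $d$,
\begin{equation}\label{eq:Lh}
\bigl|L_h\log\phi-\EE\sigma(s)^d\bigr|\le\tfrac12\bigl(\ell(s)+\EE\sigma(s)^d\bigr).
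\end{equation}

After scaling the whole model by a small constant, every $\ell(s_j)$ is below the threshold. Summing~\eqref{eq:Lh} gives, for small $h$,
\[
\tfrac12\sum_jf(\fa_j)\,\EE\sigma(s_j)^d+\int f\,\sigma(|\fu|)^d\,d\nu\le L_h\Psi_f+\tfrac12\sum_j\ell(s_j).
\]
As $h\to0$, we have $L_h\Psi_f\to(-1)^{d/2}\Psi_f^{(d)}(0)$. Fatou's lemma gives the first claim. It follows that $L_h\psi_j\to\kappa_d(s_j)$ when $f(\fa_j)>0$. Dominated convergence, justified by~\eqref{eq:Lh}, gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zariski}]
Multiplying $P$ by $c|\fu|^2$, we may assume that it has degree $n\ge2$ and that $|P|\le1$ on the sphere. For $m\ge1$, the function $\tilde\Psi_{P^{2m}}$ is quadratic. So $\Psi_{P^{2m}}$ is a polynomial of degree less than $2nm$ near $0$, by Lemma~\ref{lem:radial}.

Put $N=4n$, $\gamma=|P|^{2/N}$, $\gamma_j=\gamma(\fa_j)$ and $Z_j=\gamma_js_j$. Let $Y$ be independent of these, with log-characteristic function $\int(\cos(t\gamma|\fu|)-1)\,d\nu$. By Theorem~\ref{thm:cramer}, it suffices to show that
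\[
Z=Y+\sum_jZ_j
\]
is Gaussian.

Lemma~\ref{lem:moments} with $f=P^2=\gamma^N$ gives $\sum_j\EE Z_j^d<\infty$ for even $d\ge N$. This extends to even $2\le d<N$, since then $Z_j^d\le\min(1,s_j^2)+Z_j^N$. The same reasoning applies to the L\'evy measure of $Y$. Hence $Z$ has all moments, and its cumulants are the sums of those of its terms. Lemma~\ref{lem:moments} with $f=P^{2m}=\gamma^{Nm}$ now gives, for even $e$ with $0\le e\le2nm$ and $d=Nm-e$,
\begin{equation}\label{eq:cum}
\sum_j\gamma_j^e\,\kappa_d(Z_j)+\int\gamma^e\,(\gamma|\fu|)^d\,d\nu=0 .
\end{equation}
Let $M(z)=\sum_d\mu_dz^d$, where $\mu_d=\EE Z^d/d!\geq0$. The case $e=0$ says that $\kappa_{Nm}(Z)=0$ for all $m\ge1$. So, as formal power series,
\begin{equation}\label{eq:roots}
\prod_{\omega^N=1}M(\omega z)=1 .
\end{equation}
Below, $\omega$ always denotes an $N$-th root of unity.

\emph{The series $M$ has positive radius of convergence.} Let $D$ be a multiple of $N$, and put $S(t)=\sum_{0<d\le D}\mu_dt^d$ for $0\le t\le1$. If $N$ divides $d>0$, the coefficient of $z^d$ in~\eqref{eq:roots} is $N\mu_d$ plus terms that are products of two or more earlier $\mu_i$ with $i>0$. So, when $S(t)\le1$,
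\[
\sum_{0<d\le D,\ N\mid d}\mu_dt^d\le(1+S)^N-1-NS\le2^NS^2 .
\]
If $d$ lies between consecutive positive multiples $d_-<d_+$ of $N$, then
\[
u^d/d!\le2^N\bigl(u^{d_-}/d_-!+u^{d_+}/d_+!\bigr)\qquad(u\ge0),
\]
as one sees by separating $u\le d$ from $u\ge d$. Apply this to $u=t|Z|$. The terms with $d<N$ are $O(t^2)$. So $S(t)\le C(t^2+S(t)^2)$ whenever $S(t)\le1$, with $C\ge1$ independent of $D$. For $t<1/(2C)$ this excludes $S(t)=1/(2C)$. By continuity, $S(t)<1/(2C)$ for these $t$ and all $D$. Hence $M$ has a radius of convergence $R>0$.

\emph{The radius $R$ is infinite.} Suppose not. Let $M_j$ be the moment generating function of $Z_j$. The function $M(z)=\EE e^{zZ}$ is analytic in the strip $|\re z|<R$. For $R'<R$ we have $\prod_jM_j(R')\le M(R')$. On compact subsets of $|\re z|<R'$ we have $|\cosh(zu)-1|\le C(\cosh(R'u)-1)$ for all real $u$. Hence $\sum_j|M_j-1|$ converges locally uniformly in the strip. There $M$ is the product of the $M_j$ and the moment generating function of $Y$, which has no zeros.

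By~\eqref{eq:roots}, none of these functions vanishes in the disc $|z|<R$. So, for even $e\ge0$,
\[
F_e(z)=\sum_j\gamma_j^e\log M_j(z)+\int\gamma^e\bigl(\cosh(z\gamma|\fu|)-1\bigr)\,d\nu
\]
is an even analytic function on the disc, and it is non-negative on $[0,R)$. By~\eqref{eq:cum}, the function $\sum_\omega\omega^eF_e(\omega z)$ is a polynomial.

If $\omega\ne\pm1$, the segment $[0,\omega R]$ lies inside the strip. Thus, as $t\uparrow R$,
\[
F_e(\omega t)=\Bigl(\sum_j\gamma_j^e\ord_{\omega R}M_j\Bigr)\log(R-t)+O(1),
\]
where the sum has finitely many non-zero terms. It follows that
\[
2F_e(t)=c_e\log\frac1{R-t}+O(1),\qquad c_e=\sum_{\omega\ne\pm1}\sum_j(\omega\gamma_j)^e\ord_{\omega R}M_j .
\]
Therefore $c_e\ge0$ for every even $e\ge0$.

Suppose some $M_j$ vanishes at some $\omega R$ with $\omega\ne\pm1$. Let $\gamma_*>0$ be the largest $\gamma_j$ for which this happens. As $e\to\infty$, we have $c_e/\gamma_*^e=\sum_{\omega\ne\pm1}n_\omega\omega^e+o(1)$, with integers $n_\omega\ge0$ that are not all zero. This last sum is periodic in the even integer $e$. It has mean zero and is positive at $e=0$. So it is negative on some residue class, contradicting $c_e\ge0$.

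Hence $M(\omega R)\ne0$ for all $\omega\ne\pm1$. The identity $M(z)^{-2}=\prod_{\omega\ne\pm1}M(\omega z)$ then continues $M$ analytically past $R$. This contradicts Pringsheim's theorem, because the $\mu_d$ are non-negative.

\emph{The variable $Z$ is Gaussian.} We now have $M=e^K$, with $K$ entire and
\[
2K(z)=-\sum_{\omega\ne\pm1}K(\omega z),\qquad\re K(z)\le K(|\re z|).
\]
Put $c=\cos(\pi/N)$. In the sector $|\arg z|<\pi/N$, $|z|<r$, we have $|\re(\omega z)|\le cr$ for $\omega\ne\pm1$. So $\re K+NK(cr)$ is a non-negative harmonic function on the sector. Fix $c<c'<1$. Harnack's inequality at the points $cr$ and $c'r$ gives $K(c'r)\le CK(cr)$, with $C$ independent of $r$. Hence $K(r)$ grows at most polynomially. Since $\log|M(z)|\le K(|z|)$, Theorem~\ref{thm:ostrovskii} shows that $Z$ is Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zariski}]
The first claim is Proposition~\ref{prop:zariski} for the symmetrized models. A finite union of lines $\RR\fa_j$ is the real zero set of the form $|\fu|^2\prod_j(|\fu|^2-(\fa_j\cdot\fu)^2)$. So if one model is finite, its non-Gaussian columns include those of the other. The other then has finitely many, and the reverse inclusion follows in the same way.
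\end{proof}

This settles the case $J<\infty$ of Theorem~\ref{thm:main}, and completes its proof.

\begin{proof}[Proof of Corollary~\ref{cor:WS}]
If $J=\infty$, the condition fails by Proposition~\ref{prop:nec} with $q=1$. If $J<\infty$, a competing model has the same non-Gaussian columns, by Theorem~\ref{thm:zariski}. It has the same number of Gaussian sources by assumption. So it has exactly $J$ sources, and Theorem~\ref{thm:WS} applies.
\end{proof}

\section{From identifiability to stability}\label{sec:stable}

Extended models arise as limits of finite ones. The argument is a standard one for triangular arrays.

\begin{lemma}\label{lem:limit}
Let $\mathbf z_n=\sum_k\fb_{n,k}r_{n,k}$ be a tight sequence of finite ICA models with symmetric sources, whose columns lie in a closed set $Q$ of lines. Then a subsequence converges in distribution to an extended model whose columns and L\'evy measure are carried by $Q$.
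\end{lemma}

\begin{proof}
By tightness, the characteristic functions of the $\mathbf z_n$ exceed $1/2$ on a fixed ball. There every factor is positive, so $\sum_k(1-\EE\cos(r_{n,k}\fb_{n,k}\cdot\fw))\le\log2$. Averaging over the ball gives $\sum_k\ell(r_{n,k})\le C$. Pad each row with zero sources, and order it so that $\ell(r_{n,k})$ is non-increasing in $k$. Then $\ell(r_{n,k})\le C/k$.

By L\'evy's inequality, the family of all subsums of the $\mathbf z_n$ is tight. Pass to a subsequence along which $\fb_{n,k}\to\fb_k$ and $r_{n,k}\to r_k$ in distribution, for each $k$. Then $\sum_k\ell(r_k)\le C$. If $k_n\to\infty$ slowly enough, the sum of the first $k_n$ terms of $\mathbf z_n$ converges in distribution to $\sum_k\fb_kr_k$.

The remaining terms form an infinitesimal array with tight row sums. Along a further subsequence, these sums converge to an infinitely divisible law. Its L\'evy measure is the vague limit, on $\RR^I\setminus\{0\}$, of the sums of the laws of the terms~\cite[Chapter~15]{Kal}. It is therefore carried by $Q$.
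\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $F$ be the finite set of lines spanned by the non-Gaussian columns of $A$. Write a star for symmetrization. By Lemma~\ref{lem:limit}, every subsequence has a further subsequence along which $\fx_n^*(U)$ and $\fx_n^*(U^c)$ converge to extended models $\fy_1$ and $\fy_2$. Their columns and L\'evy measures are carried by $\overline U$ and $U^c$, respectively. The independent sum $\fy_1+\fy_2$ is an extended model with the distribution of $\fx^*$. By Proposition~\ref{prop:zariski}, it is Gaussian on the complement of $F$.

For part 1, we have $\overline U\cap F=\emptyset$, so $\fy_1$ is Gaussian. Since $\fx_n^*(U)$ is tight, suitable translates of $\fx_n(U)$ are tight. Their limit points have Gaussian symmetrizations, so they are Gaussian by Theorem~\ref{thm:cramer}. Hence $\Delta(\fx_n(U))\to0$.

For part 2, suppose that $\Delta(\fx_n(U))\to0$ along a subsequence. Then $\fy_1$ is a Gaussian vector, since the set of Gaussian laws is closed. So $\fx^*$ has the distribution of an extended model that is Gaussian on the complement of $F\setminus U$. By Proposition~\ref{prop:zariski}, all non-Gaussian columns of $A$ lie in $F\setminus U$. This contradicts $F\cap U\ne\emptyset$.
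\end{proof}

\section{Conclusion}

We have determined when the mixing matrix of an ICA model is identifiable, with no restriction on the number of sources. Finite matrices always are. Infinite matrices are identifiable exactly when the tail bound satisfies~\eqref{eq:int}, and otherwise a source can be hidden in any limit direction of the columns. Several questions remain.
\begin{itemize}
\item For heavy tails, which individual columns are identifiable? Theorem~\ref{thm:zariski} recovers those outside the Zariski closure of the others, and the proof of Proposition~\ref{prop:nec} can hide those in their Euclidean closure. The intermediate case is open.
\item Theorem~\ref{thm:stable} is qualitative. What are the optimal rates, uniformly in the number of fitted sources?
\item Under~\eqref{eq:int}, can the leading columns of an infinite model be estimated efficiently?
\end{itemize}

\end{document}
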